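\documentclass[a4paper,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\newcommand{\vG}{\varGamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcP}{\mathcal{P}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Gauge integrals without weak compactness]{Decompositions of gauge integrable multifunctions without weak compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove weak compactness from the decomposition theorems of Candeloro, Di Piazza, Musia{\l} and Sambucini. In an arbitrary Banach space, a Henstock integrable multifunction with bounded closed convex values is the sum of a countably valued Henstock integrable function and a McShane integrable multifunction (Theorem \ref{dec}). The $\mcH$ and the variational Henstock integrals have corresponding decompositions (Theorems \ref{decH} and \ref{vH}). We prove that positive Henstock integrable multifunctions are McShane integrable, and that Fremlin's characterization of the McShane integral holds with no restriction on the space (Theorem \ref{frem}). In the first two decompositions the function cannot always be a selection, even in $C[0,1]$. It can be one if the dual is separable, or if the space is separable and has the point of continuity property.
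\end{abstract}
\maketitle

\section{Introduction}
A recurrent question in multivalued integration is whether an integrable multifunction can be translated by a function so as to become integrable in a stronger sense. For the gauge integrals the question goes back to Fremlin's theorem \cite{F}, according to which McShane integrability of a vector function amounts to Henstock and Pettis integrability together. Di Piazza and Musia{\l} \cite{DM} studied the compact valued case. Candeloro, Di Piazza, Musia{\l} and Sambucini \cite{C18} then treated the family $cwk(X)$ of nonempty weakly compact convex subsets of a Banach space $X$. They proved that a Henstock integrable $cwk(X)$-valued multifunction is the sum of a Henstock integrable selection and a McShane integrable multifunction. They obtained parallel results for the $\mcH$-integral, and found integrable selections for the variational Henstock integral. A recent survey is \cite{DS}.

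The gauge integrals are defined on the larger family $cb(X)$ of nonempty bounded closed convex sets, but much less is known there. The closest results are in \cite[Section 4]{C20}. The decomposition given in that paper assumes that an integrable selection exists, and its remainder is only asserted to be Pettis and Henstock integrable. Fremlin's theorem is extended there under the assumption that $X$ contains no copy of $c_0$, or that the Pettis integral is countably additive in the Hausdorff metric. Integrals of finite variation are considered in \cite{C20,C20b}. Two questions are left open in \cite{C20}: is every positive Henstock integrable $cb(X)$-valued multifunction McShane integrable, and do gauge integrable $cb(X)$-valued multifunctions have integrable selections?

Our main results are three decomposition theorems for $cb(X)$-valued multifunctions, with no assumption on $X$. By Theorem \ref{dec}, every Henstock integrable multifunction is the sum of a countably valued Henstock integrable function and a McShane integrable multifunction. Theorem \ref{decH} is the corresponding statement for the $\mcH$ and Birkhoff integrals. Theorem \ref{vH} says that a variationally Henstock integrable multifunction has strongly measurable selections, that all of them are variationally Henstock integrable, and that subtracting one leaves a Birkhoff integrable multifunction. On the way we answer the first question affirmatively (Proposition \ref{pos}). As an application we remove both additional assumptions from the extension of Fremlin's theorem (Theorem \ref{frem}).

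The second question has a negative answer for the Henstock, $\mcH$, McShane and Birkhoff integrals. Even scalarly measurable selections may fail to exist (Proposition \ref{ex1}), in contrast with the theorem of Cascales, Kadets and Rodr\'iguez \cite{CKR} for weakly compact values. The remainder in Theorem \ref{dec} can be made positive up to an arbitrarily small error, but not always positive (Proposition \ref{ex2}). For the spaces $\ell_2([0,1];Y)$, integrable selections always exist if and only if $Y$ is reflexive (Theorem \ref{refl}). In separable spaces the remainder can always be made positive, and in a large class of them selections do exist (Theorem \ref{sep}). We do not characterize all the spaces in which they exist.

The proofs in \cite{DM,C18} start from a selection, which for the Henstock integral comes from a strongly exposed point of the integral. We start instead from an approximation of an arbitrary Henstock integrable function by the step functions of its Riemann sums (Lemma \ref{main}).

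\section{Preliminary facts}
Throughout, $X$ and $Y$ are real Banach spaces, $\lambda$ is Lebesgue measure, and $\mcL$ is the family of measurable subsets of $[0,1]$. Intervals are closed and nondegenerate, and $|I|=\lambda(I)$. A map is \emph{countably valued} if it is constant on each member of a countable partition of $[0,1]$ into sets from $\mcL$.

A \emph{partition in} $[0,1]$ is a finite family $\mcP=\{(I_j,t_j)\}$ of nonoverlapping subintervals with tags $t_j\in[0,1]$. It is a partition \emph{of} $[0,1]$ if the intervals cover $[0,1]$, and a \emph{Perron} partition if $t_j\in I_j$ for all $j$. For a gauge $\delta:[0,1]\to(0,\infty)$, it is \emph{$\delta$-fine} if $I_j\subset(t_j-\delta(t_j),t_j+\delta(t_j))$ for all $j$. We write $\Pi_\delta$ and $\Pi^P_\delta$ for the $\delta$-fine partitions and the $\delta$-fine Perron partitions of $[0,1]$.

\begin{deff}
A function $g:[0,1]\to Y$ is \emph{Henstock} (\emph{McShane}) \emph{integrable}, with integral $y$, if for each $\ve>0$ there is a gauge $\delta$ such that $\|y-\sum_jg(t_j)|I_j|\|<\ve$ for all partitions in $\Pi_\delta^P$ (in $\Pi_\delta$). Requiring the gauges to be measurable gives the \emph{$\mcH$} (\emph{Birkhoff}) integral; see \cite{N,So} for the equivalence with Birkhoff's definition. The Henstock integral of $g$ over $I$ is denoted by $\Phi_g(I)$. A Henstock integrable $g$ is \emph{variationally Henstock integrable} if for each $\ve>0$ there is a gauge $\delta$ such that $\sum_j\|g(t_j)|I_j|-\Phi_g(I_j)\|<\ve$ for all partitions in $\Pi_\delta^P$.
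\end{deff}

We equip $cb(X)$ with the Hausdorff metric $d_H$ and with the closure of the Minkowski sum. Put $s(x^*,A)=\sup_Ax^*$ and $\|A\|=\sup_{x\in A}\|x\|$. The R{\aa}dstr\"om embedding $i(A)=s(\cdot,A)$ is an additive, positively homogeneous isometry of $cb(X)$ onto a closed cone of $\ell_\infty(B_{X^*})$ \cite[Chapter II]{CV}. On singletons it is a linear isometry of $X$. A multifunction $\vG:[0,1]\to cb(X)$ is integrable in one of the above senses if $i\circ\vG$ is. Since the cone is closed, this agrees with the definitions in terms of $d_H$.

\begin{deff}
A multifunction $\vG:[0,1]\to cb(X)$ is \emph{scalarly measurable} (\emph{scalarly integrable}) if every $s(x^*,\vG)$ is measurable (Lebesgue integrable). It is \emph{Pettis integrable in $cb(X)$} if it is scalarly integrable and for each $E\in\mcL$ some set in $cb(X)$ has support function $x^*\mapsto\int_Es(x^*,\vG)\,d\lambda$. It is \emph{positive} if $s(x^*,\vG)\ge0$ a.e., for each $x^*$ separately. A function $f:[0,1]\to X$ is a \emph{selection} of $\vG$ if $f(t)\in\vG(t)$ for all $t$, and a \emph{quasi selection} if $\vG-f$ is positive.
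\end{deff}

Following \cite{N}, call $g:[0,1]\to Y$ \emph{Riemann measurable} if for each $\ve>0$ there are $\eta>0$ and a closed $F\subset[0,1]$ with $\lambda(F)>1-\ve$ such that $\|\sum_j(g(t_j)-g(t_j'))|I_j|\|<\ve$ for all nonoverlapping intervals $I_j$ shorter than $\eta$ and all $t_j,t_j'\in I_j\cap F$. These functions form a vector space, which contains the strongly measurable functions by Lusin's theorem.

We write $\|g\|_P=\sup_{y^*\in B_{Y^*}}\int_0^1|y^*g|\,d\lambda$, and use the following known results.
\begin{enumerate}
\item[(F1)] (Saks--Henstock lemma, see \cite{SY}.) If $\delta$ corresponds to $\ve$ in the definition of the Henstock integral of $g$, then $\|\sum_j(g(t_j)|I_j|-\Phi_g(I_j))\|\le\ve$ for each $\delta$-fine Perron partition in $[0,1]$.
\item[(F2)] A real Henstock integrable function is measurable and is a.e.\ the derivative of its primitive. If it is nonnegative a.e., it is Lebesgue integrable \cite{G}.
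\item[(F3)] For $g:[0,1]\to Y$ the following are equivalent \cite[Theorem 8 and Corollary 9]{F}: $g$ is McShane integrable; $g$ is Henstock and Pettis integrable; $g$ is Henstock integrable and $\sum_n\Phi_g(I_n)$ converges for every sequence of nonoverlapping intervals.
\item[(F4)] If $g$ is Pettis integrable, then $\{y^*g:y^*\in B_{Y^*}\}$ is uniformly integrable. The converse holds for strongly measurable $g$ \cite{M}.
\item[(F5)] Every $\mcH$-integrable function is Riemann measurable \cite[Theorem 4]{N}. A function is Birkhoff integrable if and only if it is Riemann measurable and Pettis integrable \cite[Theorem 9]{CMN}. In particular, strongly measurable Pettis integrable functions are Birkhoff integrable.
\item[(F6)] A variationally Henstock integrable function is strongly measurable \cite[Proposition 2.8]{C16}.
\item[(F7)] Let $X$ be separable and let $S\in\mcL\otimes\mathcal B(X)$ have nonempty sections $S(t)$. Then $S$ has a strongly measurable selection. If the sections are closed, there are strongly measurable selections $c_j$ such that $\{c_j(t):j\in\N\}$ is dense in $S(t)$ for every $t$ \cite[Theorems III.22 and III.30]{CV}.
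\end{enumerate}

\section{Approximation of Henstock integrable functions}
We begin with a consequence of the Lebesgue density theorem. Neither of the maps $t\mapsto C(t)$ and $w$ below is assumed to be measurable.

\begin{lem}\label{dens}
For each $t\in[0,1]$ let $C(t)$ be a set containing $t$, chosen from a fixed countable subfamily of $\mcL$. Let $w:[0,1]\to[0,\infty)$ and $\ve>0$. There is a gauge $\delta$ such that
$$\sum_jw(t_j)\,\lambda(I_j\setminus C(t_j))\le\ve\qquad\text{for all }\{(I_j,t_j)\}\in\Pi_\delta^P.$$
\end{lem}
\begin{proof}
The set $N$ of those $t$ which are not density points of $C(t)$ is null. For $t\notin N$ choose $\delta(t)$ so that $w(t)\lambda(I\setminus C(t))\le\ve|I|/2$ whenever $t\in I\subset(t-\delta(t),t+\delta(t))$. For $k\geq1$ take an open $U_k\supset N$ with $\lambda(U_k)<\ve/(k2^{k+1})$. If $t\in N$ and $k-1\le w(t)<k$, require $(t-\delta(t),t+\delta(t))\subset U_k$. The tags outside $N$ and the tags in $N$ each contribute at most $\ve/2$.
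\end{proof}

For a partition $\mcP=\{(I_j,t_j)\}$ of $[0,1]$, let $g_\mcP$ be the step function equal to $g(t_j)$ on $I_j$, with either value at a common endpoint. The next lemma is the main tool of the paper. Its proof uses the closures of the level sets of a gauge, a familiar device in the theory of the Henstock integral.

\begin{lem}\label{main}
Let $g:[0,1]\to Y$ be Henstock integrable and let $\ve>0$. There is a gauge $\delta$ such that for each $\mcP\in\Pi_\delta^P$ there is $W\in\mcL$ with
\begin{enumerate}
\item[(a)] $\|\Phi_g([0,1])-\int_0^1g_\mcP\,d\lambda\|\le\ve$;
\item[(b)] $\int_{[0,1]\setminus W}(1+\|g_\mcP\|)\,d\lambda\le\ve$;
\item[(c)] $\|(g-g_\mcP)1_W\|_P\le\ve$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\delta_0$ correspond to $\eta=\ve/6$ in the definition of the integral. Put $A_n=\{t:\delta_0(t)>1/n\}$, and let $n(t)$ be the least $n$ with $t\in A_n$. Take $\delta$ from Lemma \ref{dens} for $C(t)=\overline{A_{n(t)}}$ and $w=1+\|g\|$, and decrease it so that $\delta(t)\le1/(2n(t))$.

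Fix $\mcP=\{(I_j,t_j)\}\in\Pi_\delta^P$. Set $B_j=I_j\cap A_{n(t_j)}$ and $W=\bigcup_j(I_j\cap C(t_j))$. Then (b) holds. Since $|I_j|<1/n(t_j)$, every pair $(J,r)$ with $J\subset I_j$ and $r\in J\cap B_j$ is $\delta_0$-fine. In particular $\mcP$ is $\delta_0$-fine, which gives (a).

To prove (c), fix $y^*\in B_{Y^*}$ and put $h=y^*g$, $H=y^*\Phi_g$. Applying (F1) separately to the positive and the negative terms, we get
\begin{equation}\label{sh}
\sum_l\bigl|h(r_l)|J_l|-H(J_l)\bigr|\le2\eta
\end{equation}
for every $\delta_0$-fine Perron partition $\{(J_l,r_l)\}$ in $[0,1]$. Let $\omega_j=\sup_{r\in B_j}|h(r)-h(t_j)|$. We apply \eqref{sh} to $\mcP$ and to the same intervals with arbitrary tags $r_j\in B_j$, and obtain $\sum_j\omega_j|I_j|\le4\eta$.

Divide $I_j$ into $2^k$ equal intervals, and let $\mathcal J_{j,k}$ consist of those which meet $B_j$. Tag each of them at a point of $B_j$. Another application of \eqref{sh} gives
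\begin{equation}\label{fat}
\sum_j\sum_{J\in\mathcal J_{j,k}}\Bigl|\frac{H(J)}{|J|}-h(t_j)\Bigr|\,|J|\le2\eta+\sum_j\omega_j|I_j|\le\ve .
\end{equation}
Suppose that $r\in I_j\cap C(t_j)$ is not an endpoint of any of these intervals. The interval $J_k(r)$ of the $k$th subdivision containing $r$ is a neighbourhood of $r$, so it meets $A_{n(t_j)}$ and belongs to $\mathcal J_{j,k}$. By (F2), $H(J_k(r))/|J_k(r)|\to h(r)$ for almost all such $r$. Fatou's lemma and \eqref{fat} now yield
$$\sum_j\int_{I_j\cap C(t_j)}|h-h(t_j)|\,d\lambda\le\ve .$$
As $W$ does not depend on $y^*$, this is (c).
\end{proof}

\begin{prop}\label{ui}
If $g:[0,1]\to Y$ is Henstock integrable, then the family $\{y^*g:y^*\in B_{Y^*},\ y^*g\ge0\text{ a.e.}\}$ is uniformly integrable.
\end{prop}
\begin{proof}
Given $\ve>0$, fix one pair $\mcP,W$ as in Lemma \ref{main}, and let $R=[0,1]\setminus W$. Let $h=y^*g$ belong to the family. It is Lebesgue integrable by (F2), and
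$$\int_Rh=\int_0^1(h-h_\mcP)-\int_W(h-h_\mcP)+\int_Rh_\mcP\le3\ve .$$
Since $h\geq0$ a.e., it follows that
$$\int_0^1|h-h_\mcP|\le\int_W|h-h_\mcP|+\int_Rh+\int_R|h_\mcP|\le5\ve .$$
The functions $h_\mcP$ are all bounded by $\max_j\|g(t_j)\|$, and the assertion follows.
\end{proof}

\begin{lem}\label{restr}
Let $g:[0,1]\to Y$ be Henstock integrable and let $E\in\mcL$. If $g1_E$ is Pettis integrable, then it is Henstock integrable, with the same integral.
\end{lem}
\begin{proof}
Given $\ve>0$, use (F4) to choose $0<\eta\le\ve$ such that $\|g1_{E\cap R}\|_P\le\ve$ whenever $\lambda(R)\le\eta$. Take $\delta$ from Lemma \ref{main} for $\eta$. Decrease it according to Lemma \ref{dens}, with $w=\|g\|$ and with $C(t)$ equal to $E$ or to its complement. For $\mcP\in\Pi_\delta^P$ we then have
$$\Bigl\|\sum_{t_j\in E}g(t_j)|I_j|-\int_Eg_\mcP\,d\lambda\Bigr\|\le\sum_j\|g(t_j)\|\,\lambda(I_j\setminus C(t_j))\le\ve .$$
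Moreover, with $R=[0,1]\setminus W$,
$$\|(g-g_\mcP)1_E\|_P\le\|(g-g_\mcP)1_W\|_P+\int_R\|g_\mcP\|\,d\lambda+\|g1_{E\cap R}\|_P\le3\ve .$$
So the Riemann sum of $g1_E$ is within $4\ve$ of its Pettis integral.
\end{proof}

\begin{prop}\label{approx}
Let $g:[0,1]\to Y$ be Henstock integrable and let $\ve>0$. There is a countably valued $\hat g$, with values in $g([0,1])$, such that $u=g-\hat g$ is McShane integrable and $\|u\|_P\le\ve$.
\end{prop}
\begin{proof}
Put $\ve_k=\ve2^{-k}$ for $k\ge1$. Lemma \ref{main} provides step functions $g_k$ with values in $g([0,1])$ and sets $W_k$ such that $\lambda(W_k)\ge1-\ve_k$ and $\|(g-g_k)1_{W_k}\|_P\le\ve_k$. The sets $F_k=\bigcap_{l\ge k}W_l$ increase, and their union has full measure. If $E\subset F_k$ is measurable, the integrals $\int_Eg_l\,d\lambda$ form a Cauchy sequence, whose limit is the Pettis integral of $g$ over $E$. Thus $g1_{F_k}$ is Pettis integrable.

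Let $F_0=\emptyset$, let $E_k=F_k\setminus F_{k-1}$ for $k\ge1$, and let $E_0$ be the remaining null set. Define $\hat g=g_k$ on $E_k$ for $k\geq1$, and $\hat g=g(0)$ on $E_0$. Each $u1_{E_k}$ is Pettis integrable, and by Lemma \ref{restr} it is Henstock integrable. Since $\|u1_{E_k}\|_P\le\ve_k$ for $k\geq1$, the function $u$ is Pettis integrable and $\|u\|_P\le\ve$. Denote its indefinite integral by $\nu$. In view of (F3), it remains to show that $u$ is Henstock integrable.

Fix $\eta>0$, and take $\kappa>0$ such that $\|\nu(R)\|\le\eta$ if $\lambda(R)\le\kappa$. Let $\delta_k$ correspond to $\eta2^{-k-1}$ in the definition of the Henstock integral of $u1_{E_k}$, $k\geq0$. Take $\delta$ from Lemma \ref{dens} for the number $\kappa$, the weight $w=1$, and $C(t)=E_k$ when $t\in E_k$. Decrease it so that $\delta\le\delta_k$ on $E_k$. Given $\{(I_j,t_j)\}\in\Pi_\delta^P$, let $V=\bigcup_j(I_j\cap C(t_j))$. Applying (F1) to the tags in each $E_k$ and summing over $k$, we get
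$$\Bigl\|\sum_ju(t_j)|I_j|-\nu(V)\Bigr\|\le\eta .$$
As $\lambda([0,1]\setminus V)\le\kappa$, the Riemann sum is within $2\eta$ of $\nu([0,1])$.
\end{proof}

\section{Henstock and McShane integrability of $cb(X)$-valued multifunctions}
We first answer the question on positive multifunctions from \cite{C20}. The final step, through Fremlin's series criterion, is the one used in \cite[Proposition 3.1]{C18}.

\begin{prop}\label{pos}
Every positive Henstock integrable $\vG:[0,1]\to cb(X)$ is McShane integrable.
\end{prop}
\begin{proof}
Let $g=i\circ\vG$. Evaluation at $x^*\in B_{X^*}$ is a functional of norm one on $\ell_\infty(B_{X^*})$. So $\{s(x^*,\vG):x^*\in B_{X^*}\}$ is uniformly integrable by Proposition \ref{ui}. If $(I_n)$ is a sequence of nonoverlapping intervals, then
$$\Bigl\|\sum_{n=k}^m\Phi_g(I_n)\Bigr\|\le\sup_{x^*\in B_{X^*}}\int_{\bigcup_{n\ge k}I_n}s(x^*,\vG)\,d\lambda\longrightarrow0\qquad(k\to\infty).$$
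Now (F3) applies.
\end{proof}

Put $D_\vG(t)=\overline{\vG(t)-\vG(t)}$. This multifunction is positive, and
\begin{equation}\label{width}
s(x^*,D_\vG)=s(x^*,\vG)+s(-x^*,\vG).
\end{equation}
Thus $i\circ D_\vG$ is the image of $i\circ\vG$ under a bounded linear operator. Consequently, if $\vG$ is Henstock integrable, then $D_\vG$ is McShane integrable.

\begin{thm}\label{dec}
Let $X$ be any Banach space. For $\vG:[0,1]\to cb(X)$ the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\vG$ is Henstock integrable;
\item[(ii)] for every $\ve>0$ there is a countably valued Henstock integrable $f:[0,1]\to X$ such that $G=\vG-f$ is McShane integrable and
$$\sup_{x^*\in B_{X^*}}\int_0^1\max\{0,-s(x^*,G)\}\,d\lambda\le\ve;$$
\item[(iii)] $\vG=f+G$, where $f:[0,1]\to X$ is Henstock integrable and $G:[0,1]\to cb(X)$ is McShane integrable.
\end{enumerate}
When they hold, every strongly measurable quasi selection of $\vG$ is Henstock integrable, and $\vG-f$ is McShane integrable for every Henstock integrable quasi selection $f$.
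\end{thm}
\begin{proof}
$(i)\Rightarrow(ii)$ Apply Proposition \ref{approx} to $i\circ\vG$. We obtain a measurable partition $(A_n)$ and points $\tau_n$ with the following property. If $\vG_0=\vG(\tau_n)$ on $A_n$, then $u=i\circ\vG-i\circ\vG_0$ is McShane integrable and $\|u\|_P\le\ve$. In particular $\vG_0$ is Henstock integrable, so $D_{\vG_0}$ is McShane integrable.

Choose $x_n\in\vG(\tau_n)$ and put $f=x_n$ on $A_n$. The function $v=i\circ(\vG_0-f)$ takes a constant value $v_n$ on $A_n$, and
$$0\le v(t)(x^*)\le s(x^*,D_{\vG_0}(t)).$$
For $E\in\mcL$ and a finite set $S$ of integers greater than $k$, this gives
$$\Bigl\|\sum_{n\in S}\lambda(E\cap A_n)v_n\Bigr\|\le\sup_{x^*\in B_{X^*}}\int_{\bigcup_{n>k}A_n}s(x^*,D_{\vG_0})\,d\lambda .$$
The right side tends to $0$ as $k\to\infty$, by (F3) and (F4). Hence $\sum_n\lambda(E\cap A_n)v_n$ converges unconditionally. So $v$ is Pettis integrable, and it is McShane integrable by (F5).

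It follows that $i\circ G=u+v$ is McShane integrable. Then $i\circ\{f\}=i\circ\vG-i\circ G$ is Henstock integrable, and so is $f$. The estimate in (ii) follows from $s(x^*,G(t))\ge u(t)(x^*)$.

The implications $(ii)\Rightarrow(iii)\Rightarrow(i)$ are clear.

Finally, let $\vG=f+G$ as in (ii), and let $f_1$ be a strongly measurable quasi selection of $\vG$. For each $x^*$,
$$-s(-x^*,G)\le x^*(f_1-f)\le s(x^*,G)\quad\text{a.e.}$$
By (F4) and (F5), the strongly measurable function $f_1-f$ is McShane integrable. Hence $f_1$ is Henstock integrable. The last assertion is Proposition \ref{pos}.
\end{proof}

The decomposition yields Fremlin's theorem for $cb(X)$ without the additional assumptions made in \cite[Section 4]{C20}.

\begin{thm}\label{frem}
Let $X$ be any Banach space. For $\vG:[0,1]\to cb(X)$ the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\vG$ is McShane integrable;
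\item[(ii)] $\vG$ is Henstock integrable and Pettis integrable in $cb(X)$;
\item[(iii)] $\vG$ is Henstock and scalarly integrable, and for each $E\in\mcL$ there is $m_E\in X$ with $x^*(m_E)\le\int_Es(x^*,\vG)\,d\lambda$ for all $x^*\in X^*$.
\end{enumerate}
In particular, a Henstock integrable $\vG$ with a Pettis integrable quasi selection is McShane integrable.
\end{thm}
\begin{proof}
$(i)\Rightarrow(ii)$ The function $i\circ\vG$ is Pettis integrable. By Lemma \ref{restr}, its integral over $E\in\mcL$ is a limit of Riemann sums, so it lies in the closed cone $i(cb(X))$.

$(ii)\Rightarrow(iii)$ Take any point of the Pettis integral over $E$.

$(iii)\Rightarrow(i)$ Write $\vG=f+G$ as in Theorem \ref{dec}(ii), with $f$ constant on each set of a partition $(A_n)$. Each $x^*f=s(x^*,\vG)-s(x^*,G)$ is Lebesgue integrable. Let $z_E\in X^{**}$ be the Dunford integral of $f$ over $E$, and put $B_k=E\cap\bigcup_{n>k}A_n$. Then $z_E-z_{B_k}\in X$, and
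$$x^*(m_{B_k})-z_{B_k}(x^*)\le\int_{B_k}s(x^*,G)\,d\lambda\qquad(x^*\in X^*).$$
Therefore
$$\dist(z_E,X)\le\|m_{B_k}-z_{B_k}\|\le\sup_{x^*\in B_{X^*}}\int_{B_k}|s(x^*,G)|\,d\lambda\longrightarrow0 .$$
Thus $f$ is Pettis integrable. By (F3) it is McShane integrable, and so is $\vG$.

If $\vG$ is Henstock integrable and $h$ is a Pettis integrable quasi selection, then $s(x^*,\vG)-x^*h$ is Lebesgue integrable by (F2). So (iii) holds with $m_E=\int_Eh\,d\lambda$.
\end{proof}

\section{Birkhoff and $\mcH$-integrability of $cb(X)$-valued multifunctions}
By (F5), an $\mcH$-integrable multifunction which is McShane integrable is Birkhoff integrable. Hence Proposition \ref{pos} and Theorem \ref{frem} remain true with ``$\mcH$'' in place of ``Henstock'' and ``Birkhoff'' in place of ``McShane''. The same holds for the decomposition.

\begin{thm}\label{decH}
Let $X$ be any Banach space. For $\vG:[0,1]\to cb(X)$ the following conditions are equivalent:
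\begin{enumerate}
\item[(i)] $\vG$ is $\mcH$-integrable;
\item[(ii)] $\vG=f+G$, where $f:[0,1]\to X$ is countably valued and $\mcH$-integrable, and $G$ is Birkhoff integrable.
\end{enumerate}
When they hold, every strongly measurable quasi selection of $\vG$ is $\mcH$-integrable, and $\vG-f$ is Birkhoff integrable for every $\mcH$-integrable quasi selection $f$.
\end{thm}
\begin{proof}
Assume (i). Let $f$ be either the function of Theorem \ref{dec}(ii) or a strongly measurable quasi selection of $\vG$. Then $G=\vG-f$ is McShane integrable. Also $i\circ G=i\circ\vG-i\circ\{f\}$ is Riemann measurable, so $G$ is Birkhoff integrable by (F5). It follows that $i\circ\{f\}$, and hence $f$, is $\mcH$-integrable. If $f$ is any $\mcH$-integrable quasi selection, then $\vG-f$ is positive and $\mcH$-integrable, hence Birkhoff integrable. The implication $(ii)\Rightarrow(i)$ is clear.
\end{proof}

\section{Variationally Henstock integrable selections}
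For the variational integral, \cite[Theorems 5.1 and 5.3]{C18} extend to $cb(X)$ with no change in the conclusions.

\begin{thm}\label{vH}
Let $X$ be any Banach space and let $\vG:[0,1]\to cb(X)$ be variationally Henstock integrable. Then $\vG$ has strongly measurable selections. Every such selection $f$ is variationally Henstock integrable, and $G=\vG-f$ is both Birkhoff and variationally Henstock integrable.
\end{thm}
\begin{proof}
By (F6), $i\circ\vG$ is strongly measurable. So there are countably valued $\vG_n:[0,1]\to cb(X)$ with $d_H(\vG_n,\vG)<2^{-n}$ outside a fixed null set. Inductively choose countably valued selections $f_n$ of $\vG_n$ with $\|f_{n+1}-f_n\|<2^{1-n}$ outside that set. Their limit, suitably defined on the null set, is a strongly measurable selection of $\vG$.

Now let $f$ be any strongly measurable selection, and put $D=D_\vG$. By Theorem \ref{dec}, $G$ is McShane integrable. Since $i\circ G$ is strongly measurable, $G$ is Birkhoff integrable. By \eqref{width}, $D$ is variationally Henstock integrable, and $0\in G(t)\subset D(t)$ for all $t$. It suffices to prove that $G$ is variationally Henstock integrable, because $i\circ\{f\}=i\circ\vG-i\circ G$.

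By Lusin's theorem there are closed sets $C_n$, $n\ge1$, on each of which $G$ and $D$ are $d_H$-continuous, such that $C_0=[0,1]\setminus\bigcup_{n\geq1}C_n$ is null. Let $C(t)$ be the first of the sets $C_0,C_1,\dots$ containing $t$. For $t\in I$ put
$$\alpha(I,t)=\bigl\|\Phi_{i\circ D}(I)-i(D(t))|I|\bigr\|,\qquad\beta(I,t)=\|D(t)\|\,\lambda(I\setminus C(t)).$$
Fix $\ve>0$. Using Lemma \ref{dens}, choose $\delta$ so that $\sum_j\alpha(I_j,t_j)\le\ve$ and $\sum_j\beta(I_j,t_j)\le\ve$ for all partitions in $\Pi_\delta^P$. We require also that $d_H(G(r),G(t))\le\ve$ and $d_H(D(r),D(t))\le\ve$ whenever $t\notin C_0$, $r\in C(t)$ and $|r-t|<\delta(t)$.

Let $(I,t)$ be a $\delta$-fine pair with $t\in I$, and let $C=C(t)$. For $x^*\in B_{X^*}$ put $a=s(x^*,G)$ and $b=s(x^*,D)$. These functions are Lebesgue integrable and $0\le a\le b$. Hence
\begin{align*}
\int_{I\setminus C}a\le\int_{I\setminus C}b&=\int_I(b-b(t))-\int_{I\cap C}(b-b(t))+b(t)\lambda(I\setminus C)\\
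&\le\alpha(I,t)+\ve|I|+\beta(I,t).
\end{align*}
(If $t\in C_0$, the integrals over $I\cap C$ vanish.) It follows that
$$\Bigl|\int_I(a-a(t))\Bigr|\le\ve|I|+\int_{I\setminus C}a+a(t)\lambda(I\setminus C)\le\alpha(I,t)+2\ve|I|+2\beta(I,t).$$
Taking the supremum over $x^*$ and summing over a partition in $\Pi_\delta^P$, we obtain
$\sum_j\|\Phi_{i\circ G}(I_j)-i(G(t_j))|I_j|\|\le5\ve$.
\end{proof}

\section{Henstock integrable selections}
It is natural to ask whether the function $f$ in Theorems \ref{dec} and \ref{decH} can be a selection of $\vG$, as it can for weakly compact values. In general it cannot.

Fix the characteristic function $\theta$ of a nonmeasurable subset of $[0,1]$. The three multifunctions constructed below are McShane integrable \emph{with constant gauges}, so they are also Birkhoff, $\mcH$ and Henstock integrable. Note that in an $\eta$-fine partition, with $\eta$ constant, the intervals sharing one tag have total length at most $2\eta$.

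\begin{prop}\label{ex1}
Let $K=\{z\in C[0,1]:0\le z\le1\}$ and $K_t=\{z\in K:z(t)=\theta(t)\}$. The multifunction $t\mapsto K_t$ is McShane integrable with constant gauges, and has no scalarly measurable selection.
\end{prop}
\begin{proof}
Let $\{(I_j,t_j)\}\in\Pi_\eta$ and let $z_j\in K$. For the distinct tags $t$ choose functions $b_t\in K$ with disjoint supports and $b_t(t)=1$. Then $z_j'=(1-b_{t_j})z_j+\theta(t_j)b_{t_j}$ belongs to $K_{t_j}$, and $|z_j-z_j'|\le b_{t_j}$. Thus
\begin{equation}\label{bump}
\sum_j|I_j|\,|z_j(u)-z_j'(u)|\le2\eta\qquad(u\in[0,1]).
\end{equation}
Since $K_t\subset K$, the Riemann sum is within $2\eta$ of $K$.

If $t\mapsto z_t\in C[0,1]$ is scalarly measurable, then $t\mapsto z_t(t)=\lim_nz_t(\lfloor nt\rfloor/n)$ is measurable. For a selection this function would be $\theta$.
\end{proof}

In this example the constant $0$ is a quasi selection. The next one shows that quasi selections may also be missing, so that $\ve=0$ is not admissible in Theorem \ref{dec}(ii).

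\begin{prop}\label{ex2}
There are a closed subspace $X$ of $\ell_\infty$ and a multifunction $\vG:[0,1]\to cb(X)$ which is McShane integrable with constant gauges and has no scalarly measurable quasi selection.
\end{prop}
\begin{proof}
Let $Q=\mathbb Q\cap[0,1]$ and $V=\ell_\infty(Q;C[0,1]\oplus_\infty\R)$. This space embeds isometrically in $\ell_\infty$. We write $x(r)=(x_1(r),x_2(r))$ for $x\in V$. For $t\in[0,1]$ and $z\in C[0,1]$, define $y(t,z)\in V$ by
$$y(t,z)(r)=(z,1)\ \text{ if }r\ge t,\qquad y(t,z)(r)=(0,0)\ \text{ if }r<t .$$
Put $\vG(t)=\{y(t,z):z\in K_t\}$ and $\Delta(t)=\{y(t,z):z\in K\}$. These sets are bounded, closed and convex. Let $X$ be the closed linear span of $\bigcup_t\vG(t)$.

If $r_0<\dots<r_m$ and $z_k\in K$, the vectors $y(r_{k-1},z_k)-y(r_k,z_k)$ have disjoint supports and norms at most $1$. Hence, for $v^*\in B_{V^*}$, the function $h=s(v^*,\Delta)$ has variation at most $1$. For $\{(I_j,t_j)\}\in\Pi_\eta$ it follows that
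$$\Bigl|\sum_jh(t_j)|I_j|-\int_0^1h\Bigr|\le\int_0^1\operatorname{Var}\bigl(h;[r-\eta,r+\eta]\cap[0,1]\bigr)\,dr\le2\eta .$$
By \eqref{bump}, the corresponding Riemann sums of $\vG$ and $\Delta$ are within $2\eta$ of each other. So any two $\eta$-fine Riemann sums of $\vG$ are within $8\eta$ of each other. As $cb(X)$ is complete, $\vG$ is integrable with constant gauges.

Suppose that $f:[0,1]\to X$ is a scalarly measurable quasi selection. Let $r,u\in Q$. If $t>r$, then $x_1(r)(u)=x_2(r)=0$ for all $x\in\vG(t)$. If $t\le r$, then $x_1(r)(u)=x_1(1)(u)$ and $x_2(r)=1$ for all $x\in\vG(t)$. Testing $f$ with these countably many functionals and their negatives, we find that
$$f(t)=y(t,z_t)\quad\text{a.e.},\qquad\text{where }z_t=f(t)_1(1).$$
Fix an irrational $t\in(0,1)$. Consider those $x\in V$ for which $x_1(r)(t)-\theta(t)x_2(r)$ has a limit as $r\to t$ in $Q$. They form a closed subspace, which contains $\vG(t')$ both for $t'\ne t$ and for $t'=t$. So it contains $X$. For $x=y(t,z_t)$ the two one-sided limits are $0$ and $z_t(t)-\theta(t)$. Hence $z_t(t)=\theta(t)$ a.e., which is impossible because $t\mapsto z_t$ is scalarly measurable.
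\end{proof}

On large $\ell_p$-sums, the existence of selections forces every bounded closed convex set to be weakly compact.

\begin{thm}\label{refl}
Let $1<p<\infty$, and let $X=\ell_p([0,1];Y)$ be the $\ell_p$-sum of continuum many copies of $Y$. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $Y$ is reflexive;
\item[(ii)] every Henstock integrable $\vG:[0,1]\to cb(X)$ has a Henstock integrable selection;
\item[(iii)] every $\vG:[0,1]\to cb(X)$ which is McShane integrable with constant gauges and has a norm compact integral admits a scalarly measurable selection.
\end{enumerate}
\end{thm}
\begin{proof}
$(i)\Rightarrow(ii)$ Here $cb(X)=cwk(X)$, and \cite[Theorem 3.1]{DM} provides the selection. The implication $(ii)\Rightarrow(iii)$ is clear.

$(iii)\Rightarrow(i)$ Suppose that $Y$ is not reflexive, and take $y^*\in Y^*$ of norm one. The set $\{y:y^*(y)=1,\ \|y\|\le2\}$ contains a translate of a ball of $\ker y^*$, so it is not relatively weakly compact. It is bounded and bounded away from $0$. By the Kadec--Pe{\l}czy\'nski criterion \cite[Theorem 1.5.6]{AK}, it therefore contains a basic sequence $(y_n)$.

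Since $X$ contains a copy of $X\oplus_p\ell_p$, we may work in the latter space. Let $m(u)=(2^{-k}u^k)_{k\ge0}\in\ell_p$, and let $L$ be the compact set $\overline{\conv}\,m([0,1])$. Take disjoint countable dense sets $Q_l=\{u_n^l:n\in\N\}\subset[0,1]$, $l=0,1$. Write $e_t\otimes y$ for the element of $X$ equal to $y$ at $t$ and to $0$ elsewhere, and define
$$\vG(t)=\Bigl\{\Bigl(e_t\otimes\sum_na_ny_n,\ \sum_na_nm(u_n^{\theta(t)})\Bigr):a_n\ge0,\ \sum_na_n=1\Bigr\}.$$
This set is bounded and convex. To see that it is closed, suppose that $\sum_na_n^{(j)}y_n\to y$. Since $(y_n)$ is basic, $y=\sum_na_ny_n$ with $a_n=\lim_ja_n^{(j)}\geq0$, and $\sum_na_n=y^*(y)=1$. Thus $a^{(j)}\to a$ in $\ell_1$, and the second components converge as required.

The second projection of each $\vG(t)$ is dense in $L$. In an $\eta$-fine partition let $w_t\le2\eta$ be the total length attached to the tag $t$. The first components of the Riemann sum have norm at most $2(\sum_tw_t^p)^{1/p}\le2(2\eta)^{1-1/p}$. So $\vG$ is integrable with constant gauges, and its integral is $\{0\}\times L$.

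A selection of $\vG$ determines probability measures $\mu_t=\sum_na_n(t)\delta_{u_n^{\theta(t)}}$. If the selection is scalarly measurable, then all the moments of $\mu_t$ are measurable in $t$. So is
$$\mu_t(\{u\})=\lim_k\int(1-(v-u)^2)^k\,d\mu_t(v)$$
for each $u\in[0,1]$. Then $\theta(t)=\mu_t(Q_1)$ is measurable, a contradiction.
\end{proof}

We finish with positive results for separable spaces. A space has the \emph{point of continuity property} (PCP) if each of its nonempty bounded subsets has nonempty relatively weakly open subsets of arbitrarily small diameter. The Radon--Nikod\'ym property implies PCP. The reduction to countably many functionals in the proof below is in the spirit of Ghoussoub and Maurey \cite{GM}. The measurable selections in the special case of a separable dual are classical; see \cite{CV,CKR}.

\begin{thm}\label{sep}
Let $X$ be separable and let $\vG:[0,1]\to cb(X)$ be scalarly measurable.
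\begin{enumerate}
\item[(a)] $\vG$ has a strongly measurable quasi selection.
\item[(b)] If $X$ has a closed subspace $Z$ such that $Z^*$ is separable and $X/Z$ has PCP, then $\vG$ has a strongly measurable selection.
\end{enumerate}
If $\vG$ is Henstock ($\mcH$) integrable, then each such function $f$ is Henstock ($\mcH$) integrable, and $\vG-f$ is positive and McShane (Birkhoff) integrable.
\end{thm}
\begin{proof}
The last assertion follows from Theorems \ref{dec} and \ref{decH}.

(a) Let $(B_k)$ be a countable base of open balls in $X$, and let $H_k$ be a measurable hull of $T_k=\{t:\vG(t)\cap B_k\ne\emptyset\}$. The set
$$S=\{(t,x):t\in H_k\text{ for every }k\text{ with }x\in B_k\}$$
belongs to $\mcL\otimes\mathcal B(X)$, and $S(t)\supset\vG(t)$. By (F7) it has a strongly measurable selection $f$. Fix $x^*$. The measurable set $\{t:s(x^*,\vG(t))<\inf_{B_k}x^*\}$ misses $T_k$, so it meets $H_k$ in a null set $N_k$. If $x^*f(t)>s(x^*,\vG(t))$, then $t\in N_k$ for a sufficiently small ball $B_k$ containing $f(t)$. Hence $f$ is a quasi selection.

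(b) Let $q:X\to X/Z$ be the quotient map. We first choose a countable $\mathbb Q$-linear subspace $\Lambda$ of $X^*$ such that, for the topology $\sigma=\sigma(X,\Lambda)$:
\begin{enumerate}
\item[(1)] $\Lambda\cap B_{X^*}$ norms $X$, and its restrictions to $Z$ are norm dense in $B_{Z^*}$;
\item[(2)] each nonempty bounded subset of $X$ has nonempty relatively $\sigma$-open subsets whose images under $q$ have arbitrarily small diameter.
\end{enumerate}
Separability and the Hahn--Banach theorem give (1). For (2), fix $n$ and put $M_0=nB_{X/Z}$. As long as $M_\xi\ne\emptyset$, choose a finite intersection $V_\xi$ of open half-spaces which meets $M_\xi$ in a nonempty set of diameter less than $1/n$, and put $M_{\xi+1}=M_\xi\setminus V_\xi$. At limit ordinals take intersections. These closed sets decrease strictly in a separable space, so they become empty at a countable ordinal. If $\emptyset\neq A\subset M_0$ and $\xi$ is least with $A\cap V_\xi\ne\emptyset$, then $A\subset M_\xi$ and $\diam(A\cap V_\xi)<1/n$. It is therefore enough to include in $\Lambda$ the functionals defining the sets $V_\xi$, composed with $q$, for all $n$.

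Let $\mathcal U$ be a countable base of the metrizable topology $\sigma$, and put
$$C(t)=\{x\in X:x^*(x)\le s(x^*,\vG(t))\text{ for all }x^*\in\Lambda\}.$$
This set is bounded by (1). It is the $\sigma$-closure of $\vG(t)$, by the separation theorem and the boundedness of $\vG(t)$, which allows rational coefficients in the separating functional. Let $O_n(t)$ be the union of the sets $U\cap C(t)$, $U\in\mathcal U$, with $\diam q(U\cap C(t))\le2^{-n}$. By (2), $O_n(t)$ is $\sigma$-dense in $C(t)$. We claim that for every $\sigma$-dense subset $A$ of $C(t)$,
\begin{equation}\label{forced}
\dist(x,\conv A)\le2^{1-n}\qquad\text{for all }x\in\conv O_n(t).
\end{equation}

By convexity we may assume that $x\in O_n(t)$. Then there are $a_j\in A$ with $a_j\to x$ in $\sigma$ and $\|q(x-a_j)\|\le2^{-n}$. Let $x^*\in B_{X^*}$ and $\eta>0$. By (1) and the Hahn--Banach theorem, there are $d^*\in\Lambda\cap B_{X^*}$ and $e^*\in X^*$ with $\|e^*\|<\eta$ such that $x^*-d^*-e^*$ vanishes on $Z$. Therefore
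$$\limsup_j|x^*(x-a_j)|\le(2+\eta)2^{-n}+\eta\diam C(t).$$
Letting $\eta\to0$ gives $x^*(x)\le\sup_Ax^*+2^{1-n}$, and \eqref{forced} follows by separation.

Put $\rho_n(t,x)=\dist(x,\conv O_n(t))$ and $S=\{(t,x):\lim_n\rho_n(t,x)=0\}$. By \eqref{forced} with $A=O_{n+1}(t)$, there are $x_n\in\conv O_n(t)$ with $\|x_{n+1}-x_n\|<2^{2-n}$. Their limit lies in $S(t)$, so $S(t)\ne\emptyset$. By \eqref{forced} with $A=\vG(t)$, we have $S(t)\subset\vG(t)$.

It remains to check that $S$ is measurable. The graph of $C$ lies in $\mcL\otimes\mathcal B(X)$, so (F7) gives measurable selections $c_j$ which are pointwise dense in $C$. Each $U\in\mathcal U$ is norm open, so the points $c_j(t)$ lying in $U$ are dense in $U\cap C(t)$. Consequently the sets $\{t:\diam q(U\cap C(t))\le2^{-n}\}$ and $\{t:c_j(t)\in O_n(t)\}$ are measurable. The number $\rho_n(t,x)$ is the infimum of the distances from $x$ to the rational convex combinations of those $c_j(t)$ which lie in $O_n(t)$. Hence $\rho_n$ and $S$ are $\mcL\otimes\mathcal B(X)$-measurable, and (F7) gives the required selection.
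\end{proof}

\begin{rem}
For the spaces in Theorem \ref{sep}(b), the decomposition theorems \cite[Theorems 3.2 and 4.2]{C18} thus hold exactly as stated there, with $cb(X)$ in place of $cwk(X)$. Separability cannot be omitted from (a), by Proposition \ref{ex2}. Nor can it be omitted from (b), since $\ell_2([0,1];\ell_1)$ has the Radon--Nikod\'ym property and Theorem \ref{refl} applies to it.
\end{rem}

\begin{cor}
Let $T$ be a compact metric space. Every Henstock integrable $\vG:[0,1]\to cb(C(T))$ has a Henstock integrable selection if and only if $T$ is countable.
\end{cor}
\begin{proof}
If $T$ is countable, then $C(T)^*$ is separable and Theorem \ref{sep}(b) applies. Otherwise $C(T)$ is isomorphic to $C[0,1]$ by Milutin's theorem (see \cite{AK}), and Proposition \ref{ex1} applies.
\end{proof}

\end{document}
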